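\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\begin{center}
{\bf\Large A Bochner-type proof of Souam's theorem\\[3pt]
on stable CMC and index one minimal surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract.}
Consider a 3-manifold with $\Ric\geq 0$ that can be conformally immersed in the round 3-sphere. Souam showed that a closed connected orientable surface of positive genus in it, if it is a stable constant mean curvature (CMC) surface or a minimal surface of index one, must be an embedded minimal torus of square conformal type along which $\Ric(N)=0$. We give a short proof. The test functions are the coordinates of the conformal map multiplied by the length of a harmonic 1-form. An explicit M\"obius transformation makes them admissible, and Bochner's formula then forces the form to be parallel. Neither Hersch's lemma nor any classification theorem for minimal tori is used.

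\medskip
\noindent{\bf Keywords.} Constant mean curvature, Morse index, harmonic forms, Clifford torus.

\medskip
\noindent{\bf Mathematics Subject Classification (2020).} 53C42, 53A10, 49Q10.
}
\end{quote}

\section{Introduction}

Stable CMC surfaces and minimal surfaces of index one have a feature in common: the second variation of area is nonnegative on a hyperplane of normal variations. When the ambient Ricci curvature is nonnegative, this restricts their topology. Ros \cite{ros2} proved that the genus is then at most three, for closed orientable surfaces in orientable 3-manifolds. Souam \cite{souam} showed that it is at most one if the ambient manifold immerses conformally in $\Sp^3$, and he described the tori that can occur. His theorem settles the conformally flat case of Ros' conjecture \cite{ros1} that isoperimetric regions in a 3-sphere of positive Ricci curvature are balls.

Souam's test functions are the coordinates of a conformal map $\Psi$ from the surface to $\Sp^3$, balanced by the topological argument of Hersch \cite{hersch} and Li and Yau \cite{LY}. They give the genus bound. The case of tori takes a second set of test functions and three further theorems: the Li--Yau area bound for non-embedded surfaces, the nonexistence of index one meromorphic functions on tori, and Brendle's proof \cite{brendle} of the Lawson conjecture. Mendes \cite{mendes} used the same scheme to estimate the second Jacobi eigenvalue of surfaces in $\Sp^3$. For that problem, Batista, Cavalcante, Mendes and Nunes \cite{BCMN} found a shorter treatment of the equality case, which can be adapted to Souam's setting. After applying Hersch's lemma, they show that the test functions are eigenfunctions, deduce that the surface is flat, and invoke the classification by El Soufi and Ilias \cite{EI} of tori immersed by first eigenfunctions.

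In this paper we replace $\Psi$ by $|\omega|\,\Psi$, where $\omega$ is a harmonic 1-form and its length is measured in the metric induced by $\Psi$. This has two effects. First, the M\"obius group acts \emph{linearly} on the vector $|\omega|\,(1,\Psi)$, so the balancing is done by a formula (Lemma \ref{balance}) and no existence argument is required. Second, the stability inequality becomes, by Bochner's formula, the statement that a sum of nonnegative terms, one of which is $\int|\nabla\omega|^2$, is at most zero. This one inequality yields the genus bound, minimality, the vanishing of $\Ric(N)$ and flatness. What remains is to solve the equation $\alpha''=-2\alpha$ and to compare two lattices.

Several ingredients come from earlier work. Passing to $\Sp^3$ and exploiting conformal invariance is Souam's idea. The length of a harmonic 1-form was used as a test function, together with Bochner's formula, by Palmer \cite{palmer} for stable minimal hypersurfaces, and Ros \cite{ros2} used harmonic forms in a different way for the surfaces considered here. Balancing a cross section of the light cone by a single Lorentz boost appears in work of Wolff \cite{wolff}. The local form of a flat minimal surface in $\Sp^3$ is classical \cite{lawson}, and multiple covers are commonly excluded by their spectrum, as in \cite[Section 4]{BCMN}; we prove what we need of both. The point that appears to be new is the use of the product $|\omega|\,\Psi$.

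One detail of the statement needs care. The assertion about disconnected surfaces in \cite[Theorem 3.1(i)]{souam} is proved there for stable CMC surfaces, and it does not hold literally for immersed minimal surfaces of index one. Theorem \ref{main} contains it for the former and gives the correct version for the latter. Section \ref{example}, which is not needed for the proof, shows that the distinction is necessary.

\section{Preliminaries}

Let $\Sp^3\subset\R^4$ be the unit sphere, and let $M$ be a Riemannian 3-manifold, not necessarily complete, with a conformal immersion $F:M\to\Sp^3$. Such an $F$ exists whenever $M$ is simply connected and conformally flat \cite{kuiper}. Let $X:\Sigma\to M$ be an immersion of a closed orientable surface. We write $N$ for a unit normal, $\sigma$ for the second fundamental form, $\kappa_1,\kappa_2$ for the principal curvatures, $H=(\kappa_1+\kappa_2)/2$ for the mean curvature, and
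\[
Q(u)=\int_\Sigma\big(|\nabla u|^2-(|\sigma|^2+\Ric(N))\,u^2\big)\,dA .
\]
A CMC surface is \emph{stable} if $Q(u)\geq0$ for all smooth $u$ of mean zero \cite{BCE}. The \emph{index} of a minimal surface is the largest dimension of a space on which $Q$ is negative definite, and a \emph{stable minimal surface} is one of index zero.

If $\Sigma$ is connected and is either a stable CMC surface or a minimal surface of index one, there is a smooth function $\rho>0$ such that
\begin{equation}\label{hyp}
Q(u)\geq 0\qquad\text{whenever}\qquad\int_\Sigma u\,\rho\,dA=0 .
\end{equation}
Take $\rho=1$ in the first case, and a positive first eigenfunction of the Jacobi operator in the second. By approximation, \eqref{hyp} holds for Lipschitz functions $u$.

We use the following textbook facts (see \cite[Chapter 9]{petersen} for the Bochner technique). A closed oriented Riemannian surface of positive genus carries a nonzero harmonic 1-form $\omega$. Harmonicity means $d\omega=d{*\omega}=0$, so it depends only on the conformal class of the metric. In any metric of that class, with Gauss curvature $K$, the function $|\omega|$ is Lipschitz and
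\begin{equation}\label{bochner}
\int_\Sigma K|\omega|^2=-\int_\Sigma|\nabla\omega|^2,
\qquad \big|\nabla|\omega|\big|\leq|\nabla\omega|\quad\text{a.e.}
\end{equation}
These are Bochner's formula and Kato's inequality.

For an immersion $\Psi:\Sigma\to\Sp^3$, let $|\omega|_\Psi$ be the length of $\omega$ in the metric induced by $\Psi$.

\begin{lemma}\label{balance}
Let $\Psi:\Sigma\to\Sp^3$ be an immersion, $\omega\not\equiv0$ a smooth 1-form and $\rho$ a smooth positive function. There is a conformal diffeomorphism $T$ of $\Sp^3$ such that $\Phi=T\circ\Psi$ satisfies
\[
\int_\Sigma|\omega|_\Phi\,\Phi\,\rho\,dA=0 .
\]
\end{lemma}

\begin{proof}
The average of $\Psi$ for the measure $|\omega|_\Psi\,\rho\,dA$ lies in the open unit ball, because $\Psi$ is not constant on the open set $\{\omega\neq0\}$. After a rotation, this average is $(0,0,0,c)$ with $0\le c<1$. For $y\in\Sp^3$ set
\[
\lambda(y)=\frac{1-cy_4}{\sqrt{1-c^2}},\qquad
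T(y)=\frac1{\lambda(y)}\Big(y_1,\,y_2,\,y_3,\,\frac{y_4-c}{\sqrt{1-c^2}}\Big).
\]
Expanding gives $\lambda(y)\lambda(z)\,(1-\langle Ty,Tz\rangle)=1-\langle y,z\rangle$. With $z=y$, this shows that $T$ maps $\Sp^3$ to itself, and the identity then reads $|Ty-Tz|^2=|y-z|^2/(\lambda(y)\lambda(z))$. So $T$ is a conformal diffeomorphism that divides lengths of vectors by $\lambda$. Hence $|\omega|_\Phi=\lambda(\Psi)\,|\omega|_\Psi$ and
\[
|\omega|_\Phi\,\Phi=|\omega|_\Psi\Big(\Psi_1,\,\Psi_2,\,\Psi_3,\,\frac{\Psi_4-c}{\sqrt{1-c^2}}\Big).
\]
By the choice of $c$, the integral of this against $\rho\,dA$ vanishes.
\end{proof}

From now on $\Psi=F\circ X$. Bars denote quantities attached to the immersion $\Psi$ and its induced metric; in particular $\bar K$ is the Gauss curvature of that metric.

\begin{proposition}\label{form}
For every Lipschitz function $u$ on $\Sigma$,
\begin{equation}\label{Q}
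Q(u)=\int_\Sigma\big(|\bar\nabla u|^2+2(\bar K-1-\bar H^2)u^2\big)\,d\bar A-\int_\Sigma\big(2H^2+\Ric(N)\big)u^2\,dA .
\end{equation}
\end{proposition}

\begin{proof}
If $F$ multiplies lengths by $e^{\varphi}$, then $d\bar A=e^{2\varphi}dA$ and $\bar\kappa_i=e^{-\varphi}(\kappa_i-N\varphi)$. Thus $|\nabla u|^2dA$ and $(\kappa_1-\kappa_2)^2dA$ equal their barred versions. Now use $|\sigma|^2=2H^2+\frac12(\kappa_1-\kappa_2)^2$ and the Gauss equation in $\Sp^3$, which says that $\frac12(\bar\kappa_1-\bar\kappa_2)^2=2(1+\bar H^2-\bar K)$.
\end{proof}

\section{Main result}

\begin{theorem}[Souam]\label{main}
Let $M$ be a Riemannian 3-manifold with $\Ric\geq0$ that has a conformal immersion into $\Sp^3$, for instance a simply connected conformally flat one. Let $\Sigma$ be a closed orientable immersed surface in $M$ that is either a stable CMC surface or a minimal surface of index one.
\begin{enumerate}[\sf (i)]
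\item Suppose $\Sigma$ is disconnected. In the stable CMC case, every component is totally geodesic with $\Ric(N)=0$, and $\Sigma$ is a stable minimal surface. In the index one case, the same is true of all components but one, and the remaining one has index one.
\item Suppose $\Sigma$ is connected and is not a sphere. Then it is an embedded minimal torus, it is conformally equivalent to a flat square torus, and $\Ric(N)=0$ along it.
\end{enumerate}
In particular, $\Sigma$ is a sphere when $\Ric>0$.
\end{theorem}

\begin{proof}
(i) In the CMC case, choose $u$ locally constant, nowhere zero and of mean zero. Then $Q(u)\geq0$ forces $\sigma=0$ and $\Ric(N)=0$, and so $Q(v)=\int|\nabla v|^2dA\geq0$ for all $v$. In the index one case, since the index is additive, one component has index one and the others have index zero. On each of the latter, $Q(1)\geq 0$ gives $\sigma=0$ and $\Ric(N)=0$.

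\medskip
(ii) \emph{Step 1: $\Sigma$ is a flat torus in the metric induced by $\Psi$.}
Fix a harmonic 1-form $\omega\not\equiv 0$, take $\rho$ as in \eqref{hyp}, and put $w=|\omega|_\Psi$. Replacing $F$ by $T\circ F$, with $T$ from Lemma \ref{balance}, we may assume that $\int_\Sigma w\Psi\,\rho\,dA=0$. Then $Q(w\Psi_i)\geq0$ for $i=1,\dots,4$. Since $|\Psi|=1$ and $|\bar\nabla\Psi|^2=2$, we have
\[
\sum_i(w\Psi_i)^2=w^2,\qquad \sum_i|\bar\nabla(w\Psi_i)|^2=|\bar\nabla w|^2+2w^2 .
\]
Therefore \eqref{Q}, followed by \eqref{bochner} in the metric induced by $\Psi$, gives
\begin{align*}
0\leq\sum_iQ(w\Psi_i)
&=\int_\Sigma\big(|\bar\nabla w|^2+2\bar Kw^2-2\bar H^2w^2\big)\,d\bar A-\int_\Sigma\big(2H^2+\Ric(N)\big)w^2\,dA\\
&\leq-\int_\Sigma\big(|\bar\nabla\omega|^2+2\bar H^2w^2\big)\,d\bar A-\int_\Sigma\big(2H^2+\Ric(N)\big)w^2\,dA .
\end{align*}
Every term in the last line must vanish. So $\omega$ is parallel, $w$ is a positive constant, and
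\[
H=0,\qquad \Ric(N)=0,\qquad \bar H=0 .
\]
The form $*\omega$ is parallel too. Hence $\bar K=0$, and $\Sigma$ with the metric induced by $\Psi$ is a flat torus $\R^2/\Lambda$. Formula \eqref{Q} reduces to
\begin{equation}\label{flatQ}
Q(u)=\int_\Sigma\big(|\bar\nabla u|^2-2u^2\big)\,d\bar A .
\end{equation}

\smallskip
\emph{Step 2: a formula for $\Psi$.}
In Euclidean coordinates $(x,y)$, the second fundamental form of $\Psi$ is $a(dx^2-dy^2)+2b\,dx\,dy$. The Gauss equation gives $a^2+b^2=1$, and the Codazzi equations say that $a-ib$ is holomorphic. So $a$ and $b$ are constant, and after rotating the axes $a=1$ and $b=0$. If $\nu$ is the unit normal of $\Psi$ in $\Sp^3$, this means
\[
\Psi_{xx}=\nu-\Psi,\qquad\Psi_{yy}=-\nu-\Psi,\qquad\nu_x=-\Psi_x,\qquad\nu_y=\Psi_y .
\]
Thus $\alpha=\frac12(\Psi-\nu)$ depends only on $x$, $\beta=\frac12(\Psi+\nu)$ depends only on $y$, and $\alpha''=-2\alpha$, $\beta''=-2\beta$. The vectors $\sqrt2\,\alpha$, $\alpha'=\Psi_x$, $\sqrt2\,\beta$, $\beta'=\Psi_y$ are orthonormal. Taking their values at the origin as a basis of $\R^4=\mathbb C^2$, we get
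\begin{equation}\label{clifford}
\Psi=\alpha+\beta=\tfrac1{\sqrt2}\big(e^{i\sqrt2\,x},\,e^{i\sqrt2\,y}\big).
\end{equation}

\smallskip
\emph{Step 3: the lattice.}
By \eqref{clifford}, $\Lambda\subset\sqrt2\,\pi\Z^2$. So the dual lattice $\Lambda^*=\{k\in\R^2:\langle k,\Lambda\rangle\subset2\pi\Z\}$ contains $\sqrt2\,\Z^2$. Suppose it is strictly larger. Every point of the plane is within distance $1$ of $\sqrt2\,\Z^2$, so there is $k\in\Lambda^*$ with $0<|k|\leq1$. The functions $1$ and $\cos(k_1x+k_2y)$ are Laplace eigenfunctions on $\R^2/\Lambda$ with distinct eigenvalues $0$ and $|k|^2$, both less than $2$. By \eqref{flatQ}, $Q$ is negative definite on the plane they span. This plane contains a nonzero function with $\int_\Sigma u\rho\,dA=0$, contradicting \eqref{hyp}.

Hence $\Lambda=\sqrt2\,\pi\Z^2$, and $\Sigma$ is conformally a square torus. Moreover \eqref{clifford} shows that $\Psi=F\circ X$ is injective, so $X$ is an embedding. This proves (ii).

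Finally, if $\Ric>0$, no component can have $\Ric(N)=0$. So $\Sigma$ is connected by (i) and is a sphere by (ii).
\end{proof}

The application to the isoperimetric problem follows as in \cite{souam}.

\begin{corollary}[Souam]
For a conformally flat metric of positive Ricci curvature on the 3-sphere, every isoperimetric region is a topological ball.
\end{corollary}

\begin{proof}
The boundary of such a region is a smooth closed embedded stable CMC surface (see \cite{ros1}). It is a sphere by Theorem \ref{main}. By Alexander's theorem, a smoothly embedded 2-sphere in the 3-sphere bounds a ball on each side.
\end{proof}

\section{A disconnected example of index one}\label{example}

We show that the exceptional component in Theorem \ref{main}(i) can occur. Let $p:\R\to[-1,1]$ be smooth, odd and nondecreasing, with $p=0$ near $0$ and $p=1$ on $[\frac12,\infty)$. Put $f(t)=\exp(-\int_0^tp)$ and give $\R\times\Sp^2$ the metric $f^2(dt^2+g_{\Sp^2})$. Both ends are punctured Euclidean balls, so adding two points produces a conformally flat 3-sphere $M$. Planes containing $\partial_t$ have curvature $p'/f^2$, and planes orthogonal to it have curvature $(1-p^2)/f^2$. Hence $\Ric\geq0$.

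The metric is a product near $\Sigma_0=\{0\}\times\Sp^2$, so $\Sigma_0$ is a stable minimal surface. Let $\Sigma_1$ be the closure of $\R\times C$, where $C$ is a great circle with arclength parameter $\theta$. It is the fixed set of a reflection, hence a totally geodesic sphere, and on it
\[
Q(u)=\iint\big(u_t^2+u_\theta^2-Vu^2\big)\,dt\,d\theta,\qquad V=p'+1-p^2\geq0 .
\]
In particular $Q(1)<0$. Write a smooth function on $\Sigma_1$ as $u=v(t)+z(t,\theta)$, where $z$ has mean zero on each circle $\{t\}\times C$. Then $Q(u)=Q(v)+Q(z)$, and $z$ decays exponentially as $|t|\to\infty$. Wirtinger's inequality and an integration by parts give
\[
Q(z)\geq\iint\big(z_t^2+(p^2-p')z^2\big)\,dt\,d\theta=\iint(z_t+pz)^2\,dt\,d\theta\geq0 .
\]
If $v(0)=0$, then $v(t)^2\leq t\int_0^\infty (v')^2$ for $t>0$. Since $V=0$ on $[\frac12,\infty)$, we have $\int_0^\infty tV\,dt\leq\frac12\int_0^{1/2}V\,dt\leq\frac34$. Thus $\int_0^\infty Vv^2\leq\int_0^\infty(v')^2$. The same holds on $(-\infty,0)$, so $Q(v)\geq0$.

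Therefore $Q\geq 0$ on a hyperplane, and $\Sigma_1$ has index one. The disjoint union $\Sigma_0\sqcup\Sigma_1$ is an immersed minimal surface of index one in $M$. It is not a stable minimal surface, and $\Ric(N)=V/f^2$ does not vanish identically on $\Sigma_1$.

\begin{thebibliography}{99}

\bibitem{BCE} J.~L. Barbosa, M. do Carmo and J. Eschenburg, \emph{Stability of hypersurfaces of constant mean curvature in Riemannian manifolds}, Math. Z. 197 (1988), 123--138.

\bibitem{BCMN} M. Batista, M.~P. Cavalcante, A. Mendes and I. Nunes, \emph{Rigidity of surfaces with nonpositive Euler characteristic by the second eigenvalue of the Jacobi operator}, arXiv:2505.22439.

\bibitem{brendle} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. 211 (2013), 177--190.

\bibitem{EI} A. El Soufi and S. Ilias, \emph{Riemannian manifolds admitting isometric immersions by their first eigenfunctions}, Pacific J. Math. 195 (2000), 91--99.

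\bibitem{hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{kuiper} N.~H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. 50 (1949), 916--924.

\bibitem{lawson} H.~B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. 89 (1969), 187--197.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem{mendes} A. Mendes, \emph{Characterization of hypersurfaces via the second eigenvalue of the Jacobi operator}, arXiv:1806.11395.

\bibitem{palmer} B. Palmer, \emph{Stability of minimal hypersurfaces}, Comment. Math. Helv. 66 (1991), 185--188.

\bibitem{petersen} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.

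\bibitem{ros1} A. Ros, \emph{The isoperimetric problem}, in Global Theory of Minimal Surfaces, Clay Math. Proc. 2, Amer. Math. Soc., 2005, 175--209.

\bibitem{ros2} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006), 69--92.

\bibitem{souam} R. Souam, \emph{Stable CMC and index one minimal surfaces in conformally flat manifolds}, Int. Math. Res. Not. IMRN 2015, no. 13, 4626--4637. Our references are to the version arXiv:1306.4458.

\bibitem{wolff} M. Wolff, \emph{A De Lellis--M\"uller type estimate on the Minkowski lightcone}, arXiv:2306.10892.

\end{thebibliography}

\end{document}
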